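\documentclass[3p,10pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\brI}{\mathbf{I}}
\newcommand{\bfG}{{\boldsymbol{G}}}
\newcommand{\bfP}{{\boldsymbol{P}}}
\newcommand{\bfx}{{\boldsymbol{x}}}
\newcommand{\bfy}{{\boldsymbol{y}}}
\newcommand{\bfone}{{\boldsymbol{1}}}
\newcommand{\bfzero}{{\boldsymbol{0}}}
\newcommand{\bfGamma}{\boldsymbol{\varGamma}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfPhi}{\boldsymbol{\varPhi}}
\newcommand{\bfPsi}{\boldsymbol{\varPsi}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\rmB}{\mathrm{B}}
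\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\bin}{\operatorname{bin}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\spark}{\operatorname{spark}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\TP}{\operatorname{TP}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}
\title{The binders and sparks of doubly transitive equiangular tight frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spark of an equiangular tight frame (ETF) is the least number of its vectors that are linearly dependent. It meets Donoho and Elad's lower bound exactly when the ETF contains a regular simplex, that is, when its binder is nonempty. Fickus and Lake proved that the binder of a doubly transitive ETF (DTETF) is either empty or a block design. We decide between these alternatives for every DTETF, and we find all cases in which the binders of a DTETF and of its dual are both nonempty. We then compute the spark in the three infinite families that Fickus and Lake showed to have empty binders. The symplectic ETF with $P^{2J}$ vectors has spark $2P$ if $J=1$ and $2(P^2-1)P^{J-2}$ if $J\geq2$. The two families that arise from binary quadratic forms have sparks $3\cdot2^{J-1}$ and, for $J\geq 4$, $5\cdot2^{J-3}$. The last formula answers a question of theirs, and we identify every dependent set of that size. The spark of every DTETF is thereby known, apart from the Paley ETFs whose order is neither prime nor square and the duals of the unitary and Ree ETFs.
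\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\bfPhi=(\bfphi_n)_{n\in\calN}$ be $N$ vectors of equal norm that span a real or complex Hilbert space of dimension $D<N$. In compressed sensing, one observes $\bfPhi\bfx:=\sum_{n}\bfx(n)\bfphi_n$ and seeks to recover a vector $\bfx$ that has few nonzero entries. All vectors with at most $K$ nonzero entries are determined by such data if and only if $2K<\spark(\bfPhi)$, where the \textit{spark} is the least size of the support of a nonzero member of $\ker(\bfPhi)$. Efficient and stable recovery follows from the stronger \textit{restricted isometry property} (RIP)~\cite{Candes08}. Both conditions are difficult to check, and so one often works instead with the \textit{coherence} $\mu$, the largest value of $\abs{\ip{\bfphi_{n_1}}{\bfphi_{n_2}}}/\norm{\bfphi_{n_1}}^2$ with $n_1\neq n_2$. It satisfies the bounds of Welch~\cite{Welch74} and of Donoho and Elad~\cite{DonohoE03}:
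\begin{equation}
\label{eq.bounds}
\mu^2\geq\frac{N-D}{D(N-1)},\qquad \spark(\bfPhi)\geq\frac1\mu+1.
\end{equation}
Equality in the first defines an \textit{equiangular tight frame} (ETF). An ETF also achieves equality in the second if and only if some of its vectors form a regular simplex, and the index sets of these simplices make up its \textit{binder} $\bin(\bfPhi)$~\cite{FickusJKM18}.

The main theorem of Fickus and Lake~\cite{FickusL23} states that the binder of a \textit{doubly transitive} ETF (DTETF) is either empty or a balanced incomplete block design (BIBD), and that in the second case the members of the binder of the dual ETF are ovals of this design. Extending~\cite{FickusJMPW19,BodmannK20}, they calculated these binders for the DTETFs that arise from symplectic forms and from binary quadratic forms. They proposed doing the same for all DTETFs, which are classified in~\cite{Taylor92,DempwolffK23,IversonM24}. They also left open whether infinitely many DTETFs share with their duals the property of having a nonempty binder. Finally, they asked for the spark and the RIP behavior of one family, called \textit{hyperbolic} below, whose binders they had shown to be eventually empty. King~\cite{King25} later observed that the smallest dependent sets of a DTETF, its \textit{short circuits}, form a BIBD even when the binder is empty. That argument does not give their size.

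In this paper, we settle the dichotomy of~\cite{FickusL23} for every DTETF and answer both questions. Section~2 collects the facts that we use. In Section~3, we show that a DTETF with $N\geq2D>2$ has an empty binder only if it is a Paley ETF of nonsquare order or a hyperbolic ETF with more than $136$ vectors. We also determine when the dual has an empty binder (Theorem~\ref{thm.classification}). These results mainly assemble the classification with facts about two-graphs and a theorem of Blokhuis~\cite{Blokhuis84}. They imply that the Paley ETFs of nonsquare order are the only such DTETFs whose RIP constants can improve on the coherence estimate (Theorem~\ref{thm.RIP}). We then find the whole binder for almost all unitary ETFs (Theorem~\ref{thm.unitary}).

Sections~4 and~5 contain our main results, which give the exact spark where the binder is empty. In Section~4, we use uncertainty principles to show that the symplectic ETF with $P^{2J}$ vectors has spark $2P$ when $J=1$ and $2(P^2-1)P^{J-2}$ otherwise (Theorem~\ref{thm.symplectic}). In Section~5, we deduce that the dual of the elliptic ETF has spark $3\cdot2^{J-1}$ (Theorem~\ref{thm.elliptic}). We then prove that the hyperbolic ETF has spark $5\cdot2^{J-3}$ for all $J\geq4$, and classify its short circuits (Theorem~\ref{thm.hyperbolic}). For large $J$, these three values exceed the bound~\eqref{eq.bounds} by factors of about $2-2P^{-2}$, $\frac32$ and $\frac54$, whereas an empty binder only guarantees an excess of $1$. We end with a table of sparks and a list of the cases that remain open.

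\section{Preliminaries}

\subsection{Equiangular tight frames}

We always scale an ETF $\bfPhi$ so that distinct vectors have unimodular inner products. Then $\norm{\bfphi_n}^2=S:=[\frac{D(N-1)}{N-D}]^{1/2}$. With $T:=\frac{N-1}{S}$, the Gram matrix $\bfG$ satisfies $\bfG^2=(S+T)\bfG$, and $(S+T)\brI-\bfG$ is the Gram matrix of the \textit{dual} ETF $\bfPsi$. Its vectors have squared norm $T$ and span $N-D$ dimensions, and $\ker(\bfPsi)=\im(\bfPhi^*)=\ker(\bfPhi)^\perp$. For distinct indices, the \textit{triple products}
$\TP(n_1,n_2,n_3):=\bfG(n_1,n_2)\bfG(n_2,n_3)\bfG(n_3,n_1)$ satisfy
\begin{equation}
\label{eq.TP sum}
\sum_{n_3\notin\set{n_1,n_2}}\TP(n_1,n_2,n_3)=T-S.
\end{equation}
They are negated by passing to the dual. They are unchanged by \textit{equivalence}, that is, by applying a unitary map and multiplying the vectors by unimodular scalars.

A set of indices is \textit{coherent} if all of its triple products are $-1$. It suffices to check the triples that contain one fixed member of the set, and the vectors of a coherent set can be rescaled to have mutual inner products $-1$. By~\cite{FickusJKM18}, $\bin(\bfPhi)$ consists of the coherent sets of size $S+1$, and these are also the linearly dependent sets of that size.

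The next lemma records two standard estimates. Part (a) is the bound on incoherent sets in a two-graph~\cite{Taylor77,Gillespie18}. Part (b) is the relative bound of~\cite{LemmensS73}; compare the spark bounds of~\cite{BandeiraK19}.

\begin{lemma}
\label{lem.standard}
Let $\bfPhi$ be an ETF with $D>1$ and dual $\bfPsi$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $\bin(\bfPsi)$ is nonempty then $T+1\leq D$.
\item We have $\spark(\bfPsi)=N-H$, where $H$ is the largest number of vectors of $\bfPhi$ in a hyperplane of their span. If $S^2>D-1$ then $H\leq\frac{(D-1)(S^2-1)}{S^2-D+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After rescaling, the $T+1$ vectors of $\bfPhi$ indexed by a member of $\bin(\bfPsi)$ have Gram matrix $(S-1)\brI+\bfone\bfone^*$. This is invertible since $S>1$.
(b) The first claim follows from $\ker(\bfPsi)=\im(\bfPhi^*)$. The second is the Welch bound for $H$ vectors of coherence $\frac1S$ in dimension $D-1$.
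\end{proof}

\subsection{Doubly transitive equiangular tight frames}

A \textit{symmetry} of $\bfPhi$ is a permutation of $\calN$ that is induced by an equivalence, and so preserves triple products. A DTETF is an ETF whose symmetries act doubly transitively. In fact, any linearly dependent equal-norm sequence with doubly transitive symmetries is an ETF~\cite{IversonM22}. When the binder of a DTETF is nonempty, we write $\Lambda$ for the number of its members that contain a given pair of indices. Together with $N$ and $S$, this number determines all parameters of the BIBD.

Let $P$ be prime and let $\rmB$ be a symplectic form on a vector space $\calV$ of dimension $2J$ over $\bbF_P$. Put $\omega:=\exp(2\pi\mathrm{i}/P)$ and $\bfGamma(v_1,v_2):=\omega^{\rmB(v_1,v_2)}$. The \textit{symplectic ETF} has Gram matrix $P^J\brI+\bfGamma$, and its dual has Gram matrix $P^J\brI-\bfGamma$.

Now let $P=2$. Let $\rmQ$ be a quadratic form with $\rmQ(v_1+v_2)=\rmQ(v_1)+\rmQ(v_2)+\rmB(v_1,v_2)$. Its zeros are the \textit{singular} vectors, and they form the quadric $\calQ$. The form is \textit{positive} or \textit{negative} according to the sign in $\#(\calQ)=2^{J-1}(2^J\pm1)$. Let $\bfGamma_\calQ$ be the $\calQ\times\calQ$ submatrix of $\bfGamma$. By~\cite{FickusIJK21} and Theorem~5.6 of~\cite{FickusL23}, the following are Gram matrices of DTETFs for $J\geq2$:
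\begin{equation*}
\begin{array}{lll}
\rmQ\text{ positive:}&2^{J-1}\brI+\bfGamma_\calQ\ \text{(the \textit{hyperbolic} ETF)},&2^J\brI-\bfGamma_\calQ\ \text{(its dual)};\smallskip\\
\rmQ\text{ negative:}&2^{J-1}\brI-\bfGamma_\calQ\ \text{(the \textit{elliptic} ETF)},&2^J\brI+\bfGamma_\calQ\ \text{(its dual)}.
\end{array}
\end{equation*}
In~\cite{FickusL23}, the hyperbolic ETF is denoted $\widehat{\bfPsi}_{\mathcal{D}}$ and the dual of the elliptic ETF is denoted $\bfPhi_{\mathcal{D}^{\mathrm{c}}}$.

Regular simplices and their one-dimensional duals are trivial DTETFs. Every other DTETF, or its dual, has $N\geq2D>2$.

\begin{lemma}[Theorem~1.3 of~\cite{IversonM24}; see also~\cite{Taylor92,DempwolffK23}]
\label{lem.list}
Up to equivalence and reindexing, every DTETF with $N\geq2D>2$ appears in the following table, where $Q$ is a prime power.
\begin{equation*}
\begin{array}{llllll}
\text{type}&D&N&S&T&\text{range}\\\hline
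\text{dual symplectic}&\frac12P^J(P^J-1)&P^{2J}&P^J-1&P^J+1&P^J>2\\
\text{elliptic}&\frac13(2^{J-1}-1)(2^J-1)&2^{J-1}(2^J-1)&2^{J-1}-1&2^J+1&J\geq3\\
\text{hyperbolic}&\frac13(2^{J-1}+1)(2^J+1)&2^{J-1}(2^J+1)&2^{J-1}+1&2^J-1&J\geq3\\
\text{Paley}&\frac12(Q+1)&Q+1&\sqrt{Q}&\sqrt{Q}&Q\text{ odd}\\
\text{unitary}&Q^2-Q+1&Q^3+1&Q&Q^2&Q>2\\
\text{Ree}&Q^2-Q+1&Q^3+1&Q&Q^2&Q=3^{2m+1}>3\\
\text{Hoggar}&8&64&3&21&\\
\text{Higman--Sims}&22&176&5&35&\\
\text{Conway}&23&276&5&55&
\end{array}
\end{equation*}
Except in the unitary case, the type and parameters determine the ETF. The unitary, Ree, Higman--Sims and Conway ETFs admit $\mathrm{PSU}(3,Q)$, ${}^2G_2(Q)$, $\mathrm{HS}$ and $\mathrm{Co}_3$, respectively, as doubly transitive groups of symmetries.
\end{lemma}

\section{The doubly transitive equiangular tight frames that contain regular simplices}

\subsection{Deciding whether the binder is empty}

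The first three rows of Lemma~\ref{lem.list} are treated in~\cite{FickusL23}. We take the others in turn. For square $Q$, the Paley ETF is indexed by $\bbF_Q\cup\set{\infty}$, with $\ip{\bfphi_\infty}{\bfphi_x}=1$ and with $\ip{\bfphi_x}{\bfphi_y}$ the quadratic character of $x-y$ for $x\neq y$. A \textit{circle} is an image of $\bbF_{\sqrt{Q}}\cup\set{\infty}$ under $\mathrm{PGL}(2,Q)$.

\begin{lemma}
\label{lem.Paley}
If $Q$ is not a square then the Paley ETF and its dual have empty binders. If $Q=q^2$ then their binders partition the set of circles, and each has $\Lambda=\frac12(q+1)$.
\end{lemma}

\begin{proof}
In the first case, $S=T$ is not an integer. In the second, a set that contains $\infty$ lies in the binder of the ETF (respectively, of its dual) if and only if its other members are $q$ elements of $\bbF_Q$ whose differences are all nonsquares (respectively, squares). Blokhuis~\cite{Blokhuis84} proved that $\bbF_q$ is the only $q$-element subset of $\bbF_{q^2}$ that contains $0$ and $1$ and has only square differences. The sets in question are therefore the lines $a+b\bbF_q$ with $b$ a nonsquare (respectively, a nonzero square). Together with $\infty$, these are the circles through $\infty$, and $\frac12(q+1)$ of each kind contain $0$. The group $\mathrm{PSL}(2,Q)$ acts transitively by symmetries and permutes the circles, which completes the proof.
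\end{proof}

Simplices in the unitary and Ree ETFs are known from explicit constructions~\cite{Taylor77,FickusJMPW19}. The following argument needs only the structure of the groups.

\begin{lemma}
\label{lem.rank one}
Every unitary or Ree ETF has a nonempty binder.
\end{lemma}

\begin{proof}
Fix distinct indices $\infty$ and $o$. We use the following standard facts about $\mathrm{PSU}(3,Q)$ and ${}^2G_2(Q)$~\cite{Wilson09}. The stabilizer of $\infty$ has a normal subgroup $U$ that acts regularly on the other $Q^3$ indices. The center $Z$ of $U$ has order $Q$, and the stabilizer of both $\infty$ and $o$ acts transitively on $Z\setminus\set{1}$ by conjugation.

Rescale so that $\ip{\bfphi_\infty}{\bfphi_n}=1$ for all $n\neq\infty$, and let $\bfG_0$ be the Gram matrix of $(\bfphi_n)_{n\neq\infty}$. Its off-diagonal entries are the triple products $\TP(\infty,n_1,n_2)$, so it is invariant under the stabilizer of $\infty$. Hence $\bfG_0(n,zn)$ has a single value $\varepsilon$ for all $n\neq\infty$ and all $z\in Z\setminus\set{1}$. Replacing $z$ by $z^{-1}$ shows that $\varepsilon=\pm1$.

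Since $S+T=Q(Q+1)$, we have $\bfG_0^2=Q(Q+1)\bfG_0-\bfone\bfone^*$. Let $\psi$ be a nontrivial character of $Z$ and let $\bfP:=\frac1Q\sum_{z\in Z}\psi(z)\bfP_z$, where $\bfP_z$ is the permutation matrix of $z$. This projection commutes with $\bfG_0$ and annihilates $\bfone$. Thus $\bfP\bfG_0$ is $Q(Q+1)$ times a projection, and so $Q(Q+1)$ divides $\Tr(\bfP\bfG_0)=Q^2(Q-\varepsilon)$. As $Q(Q-1)\equiv2\bmod(Q+1)$, this forces $\varepsilon=-1$. Therefore $\set{\infty}\cup Zo$ is a coherent set of size $Q+1$.
\end{proof}

The three sporadic cases follow from classical facts.

\begin{lemma}
\label{lem.sporadic}
The binders of the Hoggar, Higman--Sims and Conway ETFs have $\Lambda=3$, $90$ and $280$, respectively. The duals of these ETFs have spark $36$, $50$ and $100$, respectively.
\end{lemma}

\begin{proof}
Lemma~\ref{lem.standard}(b) gives $H\leq28$, $126$ and $176$, respectively. The first bound is attained~\cite{SzymusiakS16}. For the others, $\mathrm{HS}<\mathrm{Co}_3$ has a doubly transitive orbit of length $176$ on the $276$ indices, and $\mathrm{PSU}(3,5)<\mathrm{HS}$ has one of length $126$ on the $176$ indices~\cite{BrouwerVM22,Taylor77}. The corresponding vectors form ETFs with $S=5$, and so span $22$ and $21$ dimensions. This gives the sparks. It also realizes the Higman--Sims ETF as a hyperplane section of the Conway ETF.

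Fix an index $\infty$ of the Conway ETF, and join $n_1$ and $n_2$ when $\set{\infty,n_1,n_2}$ is coherent. This yields the McLaughlin graph, which has valency $112$ and is locally the collinearity graph of a generalized quadrangle of order $(3,9)$~\cite{BrouwerVM22}. So for each coherent triple, the $30$ indices that extend it to a coherent $4$-set split into $10$ triples, each of which completes a simplex. Thus $\Lambda=112\cdot10/4=280$.

For the Higman--Sims ETF, the same graph is strongly regular with parameters $(175,72,20,36)$. Let $\bfy$ be a unit normal to its span within that of the Conway ETF. Its tight frame constant is $40$, so each of the other $100$ vectors satisfies $176=40(5-\abs{\ip{\bfy}{\bfphi_n}}^2)$. These real inner products therefore have a common nonzero modulus. Since a signed sum of the vectors of a simplex vanishes, every simplex of the Conway ETF contains an even number of these $100$ vectors. Take a coherent triple in the Higman--Sims ETF. Each of the $10$ triples that complete it has either three members or one member in that ETF, and there are $20$ such members in all. So exactly five of them have three, and $\Lambda=72\cdot5/4=90$.

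The Hoggar ETF is an orbit of the three-qubit Pauli group, so its off-diagonal inner products can be taken to be fourth roots of unity. Moreover, $(\bfphi_n\otimes\bfphi_n)_{n}$ meets the Welch bound in the $36$-dimensional symmetric square. Applying~\eqref{eq.TP sum} to both ETFs shows that the $62$ triple products through a given pair have sum $18$, and that their squares have sum $-2$. So exactly six of them are $-1$. Rescale a coherent triple to have inner products $-1$ and let $\bfy$ be its sum, so that $\norm{\bfy}^2=3$. The numbers $c_n:=\abs{\ip{\bfy}{\bfphi_n}}^2$ lie in $\set{1,5,9}$, and tightness gives $\sum_nc_n=72$ and $\sum_nc_n^2=144$. Thus $\sum_n(c_n-1)(c_n-5)=32$, meaning that $c_n=9$ for exactly one $n$. This is the only $n$ for which $\bfphi_n$ is a multiple of $\bfy$. Each coherent triple thus lies in exactly one simplex, and $\Lambda=6/2=3$.
\end{proof}

\begin{theorem}
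\label{thm.classification}
Let $\bfPhi$ be a DTETF with $N\geq2D>2$, and let $\bfPsi$ be its dual.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\bin(\bfPhi)$ is empty if and only if $\bfPhi$ is a Paley ETF with $Q$ not a square, or a hyperbolic ETF with $J\geq5$.
\item $\bin(\bfPsi)$ is nonempty if and only if $\bfPhi$ is a Paley ETF with $Q$ a square, a hyperbolic ETF, or the dual symplectic ETF with $(D,N)=(6,16)$.
\end{enumerate}
In particular, both binders are nonempty if and only if $\bfPhi$ is a Paley ETF with $Q$ a square or $(D,N)$ is $(6,16)$, $(15,36)$ or $(51,136)$. Both are empty if and only if $S$ is irrational.
\end{theorem}

\begin{proof}
We go through Lemma~\ref{lem.list}. For the first three rows, the claims are Lemma~4.3 and Theorems~4.5, 4.8, 5.7, 5.9 and~5.12 of~\cite{FickusL23}. The fourth row is Lemma~\ref{lem.Paley}. In the last five rows, $\bin(\bfPhi)$ is nonempty by Lemmas~\ref{lem.rank one} and~\ref{lem.sporadic}. There we have $T\geq D$, so $\bin(\bfPsi)$ is empty by Lemma~\ref{lem.standard}(a).
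\end{proof}

The Paley ETFs of square order thus form an infinite family of the kind sought in~\cite{FickusL23}, where they were suggested as a candidate, and there is no other. The theorem also determines RIP constants. Let $\delta_K$ be the largest value of $\norm{\frac1S\bfPhi_\calK^*\bfPhi_\calK^{}-\brI}_2$ over all $K$-element subsets $\calK$ of $\calN$, where $\bfPhi_\calK:=(\bfphi_n)_{n\in\calK}$. Gershgorin's theorem gives $\delta_K\leq\frac{K-1}{S}$.

\begin{theorem}
\label{thm.RIP}
Let $\bfPhi$ be a DTETF with $N\geq2D>2$ that is not a Paley ETF of nonsquare order. Then $\delta_K=\frac{K-1}{S}$ for $1\leq K\leq S+1$. In particular, $\delta_K<1$ only if $K\leq S<\sqrt{2D}$.
\end{theorem}

\begin{proof}
Since $T\geq S$, Theorem~\ref{thm.classification} lets us choose $\calK$ inside a member of $\bin(\bfPhi)$ or of $\bin(\bfPsi)$. After rescaling, $\frac1S\bfPhi_\calK^*\bfPhi_\calK^{}-\brI=\mp\frac1S(\bfone\bfone^*-\brI)$, which has norm $\frac{K-1}{S}$.
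\end{proof}

This applies to the hyperbolic ETFs, even though their binders are empty for $J\geq5$.

\subsection{The binders of unitary equiangular tight frames}

The results above and in~\cite{FickusL23} give $\Lambda$ for every nonempty binder outside of the unitary and Ree families. We now compute it for most unitary ETFs.

Let $Q>2$ and $\bbF:=\bbF_{Q^2}$, write $\overline{a}:=a^Q$, and fix $\theta\neq0$ with $\overline{\theta}=-\theta$. Let $h$ be a nondegenerate form on $\bbF^3$ that is linear in its first argument and has $h(y,x)=-\overline{h(x,y)}$. Let $\calN$ be its set of $Q^3+1$ isotropic points, each given by a representative vector. For distinct $x,y,z\in\calN$ we have $h(x,y)\neq0$, and the \textit{class} of the triple is the coset $h(x,y)h(y,z)h(z,x)\bbF_Q^\times$.

Given distinct $x,y\in\calN$, rescale so that $h(x,y)=1$ and choose $e$ orthogonal to both with $h(e,e)=\theta$. The other isotropic points are $z=bx+y+ae$ with $b\neq0$ and $\overline{b}-b=\theta a\overline{a}$, and the class of $(x,y,z)$ is $\overline{b}\,\bbF_Q^\times$. So the trivial class occurs for the $Q-1$ points $z$ that are collinear with $x$ and $y$, and each of the $Q$ other classes occurs $Q^2-1$ times.

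Let $\chi$ be a nontrivial character of $\bbF^\times/\bbF_Q^\times$. By this count, the matrix with diagonal entries $Q$ and off-diagonal entries
\begin{equation}
\label{eq.unitary}
\bfG(x,y):=-\chi(h(x,y))
\end{equation}
satisfies $\bfG^2=Q(Q+1)\bfG$. It is the Gram matrix of the unitary ETF of $\chi$~\cite{FickusJMPW19,IversonM24}. If $\chi$ has order $(Q+1)/s$ then a triple is coherent if and only if its class lies in the group $\calC:=\set{a\in\bbF^\times:a^s\in\bbF_Q}$.

A \textit{chain} is the set of $Q+1$ isotropic points on a secant line. Every chain is coherent. A \textit{real form} is the $\bbF_Q$-span $\calW$ of a basis of $\bbF^3$. If $Q$ is odd and $h(\calW,\calW)\subseteq\theta\bbF_Q$, then the $Q+1$ isotropic points of $\calW$ form a \textit{real conic}. All of its triples have class $\theta\bbF_Q^\times$, which has order two. So a real conic is coherent if and only if $s$ is even. Conversely, a triple of this class can be rescaled so that its $h$-values lie in $\theta\bbF_Q$, uniquely up to factors from $\bbF_Q^\times$ and a common scalar. It thus lies in exactly one real conic, and so each pair of points lies in $(Q^2-1)/(Q-1)=Q+1$ real conics.

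\begin{theorem}
\label{thm.unitary}
Suppose that $\chi$ has order $(Q+1)/s$, where $2s^3\leq Q$. If $s$ is odd then the binder of~\eqref{eq.unitary} consists of the chains, and $\Lambda=1$. If $s$ is even then it consists of the chains and the real conics, and $\Lambda=Q+2$.
\end{theorem}

\begin{proof}
Let $\calK$ be a member of the binder that is not collinear. It suffices to show that $\calK$ is a real conic. Choose representatives with $h(x,x_0)=1$ for one $x_0\in\calK$ and all other $x\in\calK$. Then $h(y,x)\in\calC\cup\set{0}$ for all $x,y\in\calK$, and this persists if we multiply representatives by members of $\calC$.

Take noncollinear $x_1,x_2,x_3\in\calK$. Let $\lambda_1=1$, and let $\lambda_2$ and $\lambda_3$ range over coset representatives of $\bbF_Q^\times$ in $\calC$. Every point of $\calK$ has such a representative in one of the $s^2$ real forms $\set{y:h(y,x_i)\in\lambda_i\bbF_Q,\ i=1,2,3}$. One of them, $\calW$, therefore contains more than $2s$ points of $\calK$. It contains at least four, since for $s=1$ it contains all $Q+1$.

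On $\calW$, the function $\theta^{-1}h(y,y)$ is an $\bbF_Q$-valued quadratic form. It is nonzero, since otherwise $h$ would be alternating on a three-dimensional space and so degenerate. Its zeros thus form a nondegenerate conic or lie on at most two lines. So for $d=2$ or $d=1$, respectively, more than $ds$ points of $\calK$ lie on a conic or line of isotropic points of $\calW$. Parametrize this curve as $y(t)$, $t\in\mathbb{P}^1(\bbF_Q)$, where $y$ is a binary form of degree $d$ with coefficients in $\calW$.

For $x\in\calK$, consider the nonzero binary form $f_x(t):=h(y(t),x)$, and let $\overline{f}_x$ have the conjugate coefficients. If $y(t)$ represents a point of $\calK$ then $f_x(t)^s\in\bbF_Q$. So $f_x^s-\overline{f}_x^{\,s}$ has more than $ds$ zeros and hence vanishes identically. Thus $\overline{f}_x$ is proportional to $f_x$, which means that $f_x$ is a multiple of a form with coefficients in $\bbF_Q$.

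If $d=1$ then $f_x$ has a zero $t\in\mathbb{P}^1(\bbF_Q)$, and so $x$ is the point $y(t)$. This makes $\calK$ collinear, a contradiction. So $d=2$, and the coefficients of $y$ are a basis of $\calW$. Every point of $\calK$ then has a representative in the real form $\calW':=\set{x:h(\calW,x)\subseteq\bbF_Q}$. Now $\calW$ and $\calW'$ share four points of a nondegenerate conic, and these are in general position. Hence $\calW'$ is a scalar multiple of $\calW$, and $h(\calW,\calW)$ lies in a multiple of $\bbF_Q$. This multiple contains a nonzero value $h(y,y)$, so it is $\theta\bbF_Q$. Thus $\theta^{-1}h$ is a symmetric bilinear form on $\calW$. If $Q$ were even, its isotropic vectors would form a subspace rather than a nondegenerate conic. So $Q$ is odd, and $\calK$ lies in a real conic of the same size.
\end{proof}

\begin{remark}
\label{rem.Mathon}
At most $(Q+1)/s$ characters correspond to each divisor $s$ of $Q+1$. The theorem therefore covers all but $Q^{2/3+o(1)}$ of the $Q$ nontrivial characters. Some restriction on $s$ is necessary. If $Q$ is an even power of $3$ and $\chi$ has order two then $s$ is odd, but the lines of Mathon's partial geometries~\cite{Mathon98,Kuijken02} extend every coherent triple to a simplex.
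\end{remark}

\section{The sparks of symplectic equiangular tight frames}

The null vectors of the symplectic ETF are the solutions of $\bfGamma\bfx=-P^J\bfx$, and $\bfGamma$ is a Fourier transform on $\calV$ up to a permutation of its rows. We bound the supports of these eigenvectors by cutting $\calV$ into slices, in the manner of~\cite{Meshulam06}, and applying the following uncertainty principles. Part (a) is classical, (b) is from~\cite{Tao05}, and (c) is a case of the main theorem of~\cite{Meshulam06}.

\begin{lemma}
\label{lem.uncertainty}
Let a nonzero function on $\bbF_P^m$ have at most $\ell$ nonzero values, and let its Fourier transform have $\hat{\ell}$ nonzero values. Then:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\hat{\ell}\geq P^m/\ell$.
\item If $m=1$ then $\hat{\ell}\geq P+1-\ell$.
\item If $m=2$ and $\ell\leq P$ then $\hat{\ell}\geq P(P+1-\ell)$.
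\end{enumerate}
\end{lemma}

\begin{theorem}
\label{thm.symplectic}
For every prime $P$, the spark $\sigma_J$ of the symplectic ETF with $P^{2J}$ vectors is
\begin{equation*}
\sigma_1=2P,\qquad\sigma_J=2(P^2-1)P^{J-2},\quad J\geq2.
\end{equation*}
\end{theorem}

\begin{proof}
Given any nonzero $v\in\calV$, we can write $\calV=\bbF_P\times\bbF_P\times\calV'$ so that $v=(1,0,0)$ and
\begin{equation*}
\rmB((s,t,u),(s',t',u'))=st'-ts'+\rmB'(u,u'),
\end{equation*}
where $\rmB'$ is a symplectic form on a space $\calV'$ of dimension $2J-2$. Let $\bfGamma'$ be the corresponding matrix. \textit{Slice} $t$ is the set of points with second coordinate $t$. A \textit{fiber} is a line parallel to $v$, so that each slice is a union of fibers. For a function $\bfx$ on $\calV$ and $a,t\in\bbF_P$, define a function on $\calV'$ by
\begin{equation*}
\bfx_{a,t}(u):=\sum_{s\in\bbF_P}\omega^{-as}\bfx(s,t,u).
\end{equation*}
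Then $(\bfGamma\bfx)(s,t,u)=\sum_{t'}\omega^{st'}(\bfGamma'\bfx_{t,t'})(u)$. Taking the Fourier transform in $s$ shows that $\bfx$ is a null vector if and only if
\begin{equation}
\label{eq.slices}
\bfGamma'\bfx_{t,a}=-P^{J-1}\bfx_{a,t},\qquad\forall\,a,t\in\bbF_P.
\end{equation}
Let $\bfx$ be a nonzero null vector with support $\calK$, and let $k:=\#(\calK)$. Call a slice or a fiber \textit{occupied} if it meets $\calK$. We use three observations.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The support of $\bfx_{a,t}$ is no larger than the number of occupied fibers in slice $t$.
\item If $\bfx_{a,t}\neq\bfzero$ then $\bfx_{t,a}\neq\bfzero$ by~\eqref{eq.slices}, and so slice $a$ is occupied.
\item If a fiber in slice $t$ contains exactly $j\geq1$ points of $\calK$, then $\bfx_{a,t}\neq\bfzero$ for at least $P+1-j$ values of $a$. This is Lemma~\ref{lem.uncertainty}(b).
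\end{enumerate}

First let $J=1$. Each slice is a single fiber, and~\eqref{eq.slices} says that the matrix $(\bfx_{a,t})$ is skew-symmetric. If $n$ slices are occupied, then $2\leq n\leq P$ and each column of this matrix has at most $n-1$ nonzero entries. By (iii), $k\geq n(P+2-n)\geq2P$. A skew-symmetric matrix with only two nonzero entries gives $k=2P$.

Now let $J\geq2$. If $\calU$ is a $J$-dimensional subspace of $\calV$ with indicator function $\bfone_\calU$, then $\bfGamma\bfone_\calU=P^J\bfone_{\calU^\perp}$. So $\bfone_\calU-\bfone_{\calU^\perp}$ is a null vector. In terms of a symplectic basis $(e_i,f_i)_{i=1}^J$, take $\calU=\Span\set{e_1,f_1,e_3,\dotsc,e_J}$. Then $\calU^\perp=\Span\set{e_2,f_2,e_3,\dotsc,e_J}$, and this null vector has $2(P^J-P^{J-2})$ nonzero entries.

For the lower bound, we use induction on $J$ and suppose that $k<2(P^J-P^{J-2})$. Let $\pi$ be the number of ordered pairs of distinct points of $\calK$ that share a fiber. Averaging over the $\frac{P^{2J}-1}{P-1}$ directions, we can choose $v$ so that
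\begin{equation*}
\pi\leq\frac{k(k-1)(P-1)}{P^{2J}-1}.
\end{equation*}
Since $k<2(P^J-1)$ and $2(P-1)\leq P^J+1$, this gives $\pi<k$ and $\pi<4(P-1)$. As $\pi$ is even, $\pi\leq4P-6$.

Since $\pi<k$, some fiber contains exactly one point of $\calK$. By (iii) and (ii), every slice is occupied. Since $k<P\sigma_{J-1}$, some slice $t$ contains fewer than $\sigma_{J-1}$ points of $\calK$. By~\eqref{eq.slices}, $\bfx_{t,t}$ is a null vector of the symplectic ETF of $\calV'$, and so (i) gives $\bfx_{t,t}=\bfzero$. Let $\ell\geq1$ be the number of occupied fibers in slice $t$, and let $j$ be the least number of points of $\calK$ in one of them. By (iii), the set $\calA:=\set{a:\bfx_{a,t}\neq\bfzero}$ has at least $P+1-j$ elements. Since $t\notin\calA$, we have $2\leq j\leq P$. For $a\in\calA$, the function $\bfx_{a,t}$ has at most $\ell$ nonzero values. By~\eqref{eq.slices} and (i), slice $a$ contains at least as many points of $\calK$ as the Fourier transform of $\bfx_{a,t}$ has nonzero values.

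Suppose that $J\geq3$. By Lemma~\ref{lem.uncertainty}(a), each slice $a\in\calA$ contains at least $P^{2J-2}/\ell\geq P^{J+1}/\ell$ points of $\calK$. Moreover $\ell j(j-1)\leq\pi\leq4P-6$, so $\ell(j-1)\leq2P-3$. Since $(P+1-j)(j-1)\geq P-1$,
\begin{equation*}
k\geq\frac{(P+1-j)(j-1)}{\ell(j-1)}P^{J+1}\geq\frac{P(P-1)}{2P-3}P^J\geq2P^J,
\end{equation*}
where the last step is $(P-2)(P-3)\geq0$. This is a contradiction.

Suppose instead that $J=2$, so that $k\leq2P^2-3$. Then $k(k-1)<P(P^4-1)$. Indeed, this follows from $20<30$ if $P=2$, from $210<240$ if $P=3$, and from $k(k-1)<4(P^4-1)$ otherwise. Hence $\pi<P(P-1)$, so no fiber lies in $\calK$ and $j\leq P-1$. Also $j\ell<\sigma_1=2P$, so $\ell\leq P-1$. We have $j+\ell\leq P+1$: this is clear if $\ell=1$, and otherwise it follows from $2(j+\ell)\leq j\ell+4\leq2P+3$. Therefore
\begin{equation*}
(P-j)(P-\ell)\geq(P-j)+(P-\ell)-1\geq P-2.
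\end{equation*}
Counting the points in slice $t$, and applying Lemma~\ref{lem.uncertainty}(c) to the slices in $\calA$, we obtain
\begin{equation*}
k\geq j\ell+(P+1-j)P(P+1-\ell)=(P+1)[P+(P-j)(P-\ell)]\geq2(P^2-1).
\end{equation*}
This is again a contradiction.
\end{proof}

\begin{remark}
Let $P=2$, let $\rmQ$ be positive and let $J\geq2$. Multiplying entrywise by $(-1)^{\rmQ}$ turns these null vectors into the eigenvectors for the negative eigenvalue of the affine polar graph $VO^+(2J,2)$. The least support of such an eigenvector is thus $3\cdot2^{J-1}$. This settles one case of Problem~1 of~\cite{EvansGS24}. It was shown in~\cite{AdriaensenW26}, where vectors of the shape $\bfone_\calU-\bfone_{\calU^\perp}$ also appear, that the lower bound $2^J+2$ is not attained for $J\geq3$.
\end{remark}

\section{The sparks of equiangular tight frames arising from quadratic forms}

In this section $P=2$, and $\rmQ$ is a quadratic form with quadric $\calQ$ as in Section~2. If $\calR$ is a totally singular subspace then $\rmQ$ induces a form of the same sign on $\calR^\perp/\calR$. If $u_1,\dotsc,u_n\in\calR^\perp$ are singular and pairwise nonorthogonal, where $n\geq2$, we call
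\begin{equation*}
\calK=\calR+\set{0,u_1,\dotsc,u_n}\subseteq\calQ
\end{equation*}
an \textit{$n$-cone with vertex $\calR$}. It has $(n+1)\#(\calR)$ points. Let $\bfx$ be $-1$ on $\calR$, $1$ on $\calK\setminus\calR$, and $0$ elsewhere. Summing over the $n+1$ cosets shows that $\bfGamma\bfx$ agrees with $-(n-1)\#(\calR)\bfx$ on $\calK$. Therefore
\begin{equation}
\label{eq.cone}
\bfx^*[(n-1)\#(\calR)\brI+\bfGamma_\calQ]\bfx=0.
\end{equation}

\begin{theorem}
\label{thm.elliptic}
For $J\geq2$, the dual of the elliptic ETF has spark $3\cdot2^{J-1}$.
\end{theorem}

\begin{proof}
This ETF is a subsequence of the symplectic ETF, so Theorem~\ref{thm.symplectic} gives the lower bound. Let $\calR$ be totally singular of dimension $J-2$. The five nonzero singular vectors of $\calR^\perp/\calR$ are pairwise nonorthogonal, and so give a $5$-cone. By~\eqref{eq.cone}, it supports a null vector of the positive semidefinite matrix $2^J\brI+\bfGamma_\calQ$.
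\end{proof}

\subsection{Even subsets of a hyperbolic quadric}

From now on $\rmQ$ is positive and $M:=2^{J-1}$. A \textit{generator} is a totally singular subspace of dimension $J$. A \textit{block} is a coset of a Lagrangian subspace that lies in $\calQ$, so the blocks through $0$ are the generators. We call a subset of $\calQ$ \textit{even} if it meets every block in an even number of points. The symmetric difference of two even sets is even.

By Theorem~5.9 of~\cite{FickusL23}, the blocks form the binder of the dual of the hyperbolic ETF. So each block is the support of a vector with entries $0$ and $\pm1$ that is orthogonal to every null vector of the hyperbolic ETF. The Gram matrix of the latter is integral, so each of its dependent sets supports an integer null vector with coprime entries. The odd entries of this vector form an even set. Thus
\begin{equation}
\label{eq.parity}
\text{every dependent set of the hyperbolic ETF contains a nonempty even set.}
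\end{equation}

We use the following standard facts, for which see Section~5 of~\cite{FickusL23} and~\cite{BrouwerVM22}. For $a\in\calQ$, the map $y\mapsto\rmQ(a+y)$ is a positive form with the same $\rmB$ and with quadric $a+\calQ$. So we may \textit{move the origin} to any point of an even set. Each hyperplane of a generator lies in exactly one other generator. There are $(M+1)(2M-1)$ nonzero singular vectors, and by Witt's theorem each lies in the same proportion, $\frac1{M+1}$, of the generators. Finally, by Theorem~4.8 of~\cite{FickusL23}, a binary symplectic space of dimension $2j$ contains at most $2j+1$ pairwise nonorthogonal vectors.

For $\calK\subseteq\calQ$ and $v\neq0$, define
\begin{equation*}
\calK_v:=\set{y\in\calK:y+v\in\calQ}.
\end{equation*}
If $v$ is singular then $\calK_v=\calK\cap v^\perp$. The proof of the next lemma uses the usual counting and projection arguments for blocking sets of polar spaces.

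\begin{lemma}
\label{lem.even}
Let $\calK$ be a nonempty even set of size $k$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $k\geq M+2$.
\item If $J\geq2$ and $\#(\calK_v)<\frac12M+2$ then $\calK_v+v=\calK_v$.
\item If $0\in\calK$ and some generator meets $\calK$ in exactly two points $0$ and $u$, then $\#(\calK_u)\leq k-M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Move the origin into $\calK$. Every generator then contains a nonzero point of $\calK$, so $\frac{k-1}{M+1}\geq1$.

(b) We may assume that $\calK_v$ is nonempty and move the origin into it, which makes $v$ singular. Consider the cosets of $\set{0,v}$ in $v^\perp$ that meet $\calK$ exactly once. They form an even subset of the quadric of $v^\perp/\set{0,v}$, since the preimage of a block of that quadric is a block. By (a), applied with $J-1$ in place of $J$, this subset is empty.

(c) Let $\calL$ be this generator. It has $M$ hyperplanes that do not contain $u$. Each lies in a second generator, which contains a nonzero point $y$ of $\calK$. This point is not in the hyperplane, and hence not in $\calL=\calL^\perp$. So the hyperplane is $\calL\cap y^\perp$. It follows that $\rmB(y,u)=1$, and that distinct hyperplanes give distinct points $y$. Thus at least $M$ points of $\calK$ lie outside $u^\perp$.
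\end{proof}

\subsection{The spark and short circuits of the hyperbolic equiangular tight frame}

If an even set contains $0$ then its other points meet every generator. The smallest sets that meet every generator were classified by De Beule, Metsch and Storme~\cite{DeBeuleMS07}, and they are $9$-cones with the vertex removed. Their classification offers another approach to the geometric part of the next theorem. Our proof does not use it, and relies instead on parity and symplectic transvections.

\begin{theorem}
\label{thm.hyperbolic}
For $J\geq4$, the hyperbolic ETF has spark $5\cdot2^{J-3}$. This is also the least size of a nonempty even set. The short circuits that contain $0$ are the $9$-cones whose vertex has dimension $J-4$. The short circuits thus form a BIBD with block size $5\cdot2^{J-3}$ in which each index lies in exactly
\begin{equation*}
960\prod_{j=5}^{J}\frac{(2^j-1)(2^{j-1}+1)}{2^{j-4}-1}
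\end{equation*}
blocks.
\end{theorem}

\begin{proof}
The product counts the totally singular subspaces $\calR$ of dimension $J-4$. For each of these, $\calR^\perp/\calR$ contains exactly $960$ sets of nine pairwise nonorthogonal singular vectors, by the proof of Theorem~5.12 of~\cite{FickusL23}. The resulting cones $\calK$ are distinct, since $\calR=\calK\cap\calK^\perp$. Each has $10\cdot2^{J-4}=\frac54M$ points. Since $8\#(\calR)=M$, \eqref{eq.cone} shows that each is the support of a null vector with entries $0$ and $\pm1$, and so is dependent and even. The short circuits of any DTETF form a BIBD~\cite{King25}. By~\eqref{eq.parity}, it remains to prove the following claim: \textit{if $\calK$ is an even set that contains $0$ and has size $k\leq\frac54M$, then $\calK$ is one of these cones.}

Call $v\neq0$ \textit{light} if $\#(\calK_v)\leq k-M$. Since $k-M\leq\frac14M$, Lemma~\ref{lem.even}(b) gives $\calK_v+v=\calK_v$ for every light $v$. Let $\calS$ be the set of singular light vectors. If $u\in\calS$ then $0\in\calK_u$, and so $u\in\calK$. Thus $\calS\subseteq\calK$.

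\textit{Step 1: if $v$ and $z$ are light and $\rmB(v,z)=1$ then $v+z$ is light.}
Consider the affine bijection $\tau(y):=y+[1+\rmQ(v)+\rmB(y,v)]v$ of $\calV$. For $y\in\calQ$, the bracket equals $1+\rmQ(y+v)$. So $\tau(y)=y+v$ if $y+v\in\calQ$, and $\tau(y)=y$ otherwise. Thus $\tau$ preserves $\calQ$, and it preserves $\calK$ because $\calK_v+v=\calK_v$. Since $\tau(y+z)=\tau(y)+v+z$, it maps $\calK_z$ onto $\calK_{v+z}$.

\textit{Step 2: $\#(\calS)>\frac78M$.}
Every generator contains an odd number of nonzero points of $\calK$, and the average number is $\frac{k-1}{M+1}$. If $\rho$ is the proportion of generators that contain just one, then $\rho+3(1-\rho)\leq\frac{k-1}{M+1}$. By Lemma~\ref{lem.even}(c), that one point lies in $\calS$, and so $\rho\leq\frac{\#(\calS)}{M+1}$. Hence $\#(\calS)\geq\frac12(3M+4-k)>\frac78M$.

\textit{Step 3: each $u\in\calS$ is orthogonal to at most $\frac12(k-M)\leq\frac18M$ members of $\calS$, including itself.}
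These members lie in $\calK_u$, which is a union of at most $\frac12(k-M)$ pairs $\set{y,y+u}$. Suppose that both members of one pair lie in $\calS$. Every vector is orthogonal to at least one of $u$, $y$ and $y+u$. So $k\leq3(k-M)$, which contradicts $k\leq\frac54M$.

\textit{Step 4: orthogonality is an equivalence relation on $\calS$.}
We first note that
\begin{equation}
\label{eq.shift}
u,u',y\in\calS,\quad\rmB(u,u')=0,\quad\rmB(y,u)=\rmB(y,u')=1\quad\Longrightarrow\quad y+u+u'\in\calS.
\end{equation}
Indeed, $y+u+u'$ is singular, and it is light by two applications of Step~1. Now suppose that $u,u',z\in\calS$ satisfy $\rmB(u,u')=\rmB(u,z)=0$ and $\rmB(u',z)=1$. Then $v:=u'+z$ is light. By Steps~2 and~3, more than $\frac12M$ members $y$ of $\calS$ are nonorthogonal to all of $u$, $u'$ and $z$. For each such $y$, \eqref{eq.shift} places both $y+u+u'$ and $y+u+z$ in $\calS\subseteq\calK$. These points differ by $v$, so $y+u+u'\in\calK_v$. This gives $\#(\calK_v)>\frac12M$, a contradiction.

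\textit{Step 5: the equivalence classes are cosets of a totally singular subspace $\calR\subseteq\calK$.}
By Steps~2 and~3, there is more than one class. Let $w=u+u'$, where $u$ and $u'$ lie in the same class. By Step~4, $w$ is orthogonal to all of $\calS$. We claim that $y+w\in\calS$ for every $y\in\calS$. If $y$ is not in the class of $u$, this is~\eqref{eq.shift}. Otherwise, take $y'$ in another class. Then $y'$ and $y'+w$ are orthogonal members of $\calS$ that are both nonorthogonal to $y$, so~\eqref{eq.shift} again gives $y+w\in\calS$.

Let $\calR$ be the span of all such $w$. Then $\calS\subseteq\calR^\perp$ and $\calS+\calR=\calS$, so the classes are cosets of $\calR$. For $u\in\calS$ and $w\in\calR$, we have $u+w\in\calK_u$ and hence $w\in\calK_u$. So $\calR\subseteq\calK\subseteq\calQ$.

\textit{Step 6: $\calK$ is a cone.}
Write $\dim(\calR)=J-j$, so that $\#(\calR)=2^{1-j}M$. By Step~3,
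\begin{equation}
\label{eq.vertex}
2^{1-j}M\leq\tfrac12(k-M)\leq\tfrac18M,
\end{equation}
and so $j\geq4$. The $n$ classes are pairwise nonorthogonal vectors in the $2j$-dimensional symplectic space $\calR^\perp/\calR$, so $n\leq2j+1$. Step~2 now gives $\frac78<n2^{1-j}\leq(2j+1)2^{1-j}$, which fails for $j\geq5$. Thus $j=4$ and $n\geq8$, and~\eqref{eq.vertex} gives $k=\frac54M$.

Choose $u_1,\dotsc,u_8$ from distinct classes and let $u_9$ be their sum. Then $u_9$ is singular because $\binom82$ is even, and it is nonorthogonal to each of the others because $7$ is odd. The $9$-cone $\calR+\set{0,u_1,\dotsc,u_9}$ is an even set of size $\frac54M$ that shares at least $\frac98M$ points with $\calK$. Their symmetric difference is an even set of size at most $\frac14M$, and so is empty by Lemma~\ref{lem.even}(a).
\end{proof}

For example, when $J=5$, the $528$ vectors in dimension $187$ have spark $20$, while~\eqref{eq.bounds} gives $18$.

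The following table lists the spark of each DTETF $\bfPhi$ of Lemma~\ref{lem.list} and of its dual $\bfPsi$. It combines Theorems~\ref{thm.classification}, \ref{thm.symplectic}, \ref{thm.elliptic} and~\ref{thm.hyperbolic} with Lemma~\ref{lem.sporadic}. The row for prime $Q$ is a known consequence of Chebotar\"ev's theorem~\cite{AlexeevCM12,BandeiraFMW13}, and the one inequality is Lemma~\ref{lem.standard}(b).
\begin{equation*}
\begin{array}{lll}
\text{type of }\bfPhi&\spark(\bfPhi)&\spark(\bfPsi)\\\hline
\text{dual symplectic, }J=1&P&2P\\
\text{dual symplectic, }J\geq2&P^J&2(P^2-1)P^{J-2}\\
\text{elliptic}&2^{J-1}&3\cdot2^{J-1}\\
\text{hyperbolic, }J=3&6&8\\
\text{hyperbolic, }J\geq4&5\cdot2^{J-3}&2^J\\
\text{Paley, }Q\text{ square}&\sqrt{Q}+1&\sqrt{Q}+1\\
\text{Paley, }Q\text{ prime}&\frac12(Q+3)&\frac12(Q+3)\\
\text{unitary or Ree}&Q+1&\geq Q^2+Q\\
\text{Hoggar}&4&36\\
\text{Higman--Sims}&6&50\\
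\text{Conway}&6&100
\end{array}
\end{equation*}

Two problems remain. We have not found the spark of the Paley ETFs with $Q=p^e$ and $e\geq3$ odd, nor that of the duals of the unitary and Ree ETFs in general. Also, although the binders of the Ree ETFs and of the unitary ETFs with $2s^3>Q$ are nonempty, we have not found their parameter $\Lambda$. By Remark~\ref{rem.Mathon}, a description of the latter binders must include simplices other than chains and real conics.

\end{document}
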